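# Generalized Fixed Point Algebras for Integrable Actions of Groups with Infinite Conjugacy Classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a countably infinite group all of whose nontrivial conjugacy classes are infinite. We prove that an integrable action of $G$ on a separable stable C\*-algebra has a generalized fixed point algebra, Morita–Rieffel equivalent to the whole reduced crossed product, provided that it is Morita equivalent to some action on a unital algebra. No other countably infinite group has this property. The same method gives an affirmative answer to Exel's spectral problem for $\mathbf Z^d$ when the action on the unital algebra has finite Rokhlin dimension: the integrable action is then the dual action of a Fell bundle.

**Contents**

1. Introduction
2. Preliminaries
3. Dispersive systems
4. Improving a contraction
5. A theorem of Lusin type
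6. Charts
7. Morita–Rieffel equivalence and spectral theory
8. Examples

## 1. Introduction

Rieffel proposed in [R1] to attach to a suitable C\*-dynamical system $(A,G,\alpha)$ a *generalized fixed point algebra*. This should be an algebra of invariant multipliers of $A$, Morita–Rieffel equivalent to an ideal of the reduced crossed product. His construction starts from a dense subalgebra which has to be supplied together with the action. In [R2] he asked how much can be done under the intrinsic hypothesis of *integrability*. It requires that the left ideal $\mathcal N_\alpha$, formed by those $a$ for which $\alpha_t(a^*a)$ is strictly integrable over $G$, be dense in $A$.

Exel [E] located the difficulty. He represented each $a\in\mathcal N_\alpha$ by an operator $\zeta(a)$, and showed that the construction works on a subspace $\mathcal N\subseteq\mathcal N_\alpha$ such that

$$\zeta(a)\zeta(b)^*\in A\rtimes_{\alpha,r}G,\qquad a,b\in\mathcal N. \tag{1.1}$$

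For abelian groups he proved that the existence of a dense such subspace makes $\alpha$ the dual action of a Fell bundle. He asked whether integrability produces one [E: 9.4, 11.16]. He also pointed out that the fixed point problem remains meaningful for non-commutative groups, where his Fourier methods do not apply.

Meyer [M] recast the theory in terms of Hilbert modules and answered the question negatively, using representations of abelian groups on Hilbert space; see also [BM]. He obtained an affirmative answer when $G$ acts properly on the primitive ideal space. To our knowledge, this is the only general situation in which a dense subspace satisfying (1.1) has been deduced from integrability. The other existence results, such as those of [R1] and [BE], start from additional structure.

Here we give an affirmative answer at the opposite extreme. We consider systems which are Morita equivalent to an action on a *unital* algebra. The primitive ideal space is then compact, so an infinite group never acts on it properly. Recall that $G$ is an *ICC group* if all its nontrivial conjugacy classes are infinite. Our main result (Theorem 7.1 and Corollary 7.2) is the following.

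*Let $G$ be a countably infinite ICC group, and let $\alpha$ be an integrable action of $G$ on a separable stable C\*-algebra $A$, Morita equivalent to an action on a unital algebra. Then (1.1) holds for a dense subspace $\mathcal N$, and the resulting generalized fixed point algebra is Morita–Rieffel equivalent to the whole of $A\rtimes_{\alpha,r}G$. Among countably infinite groups this property characterizes the ICC groups.*

If $A$ is not stable, the conclusion holds for some matrix algebra $M_m(A)$. The theorem applies, for example, to every integrable cocycle perturbation of $\beta\otimes\mathrm{id}$ on $B\otimes\mathcal K$, where $\beta$ is an arbitrary action on an arbitrary separable unital C\*-algebra. Integrable cocycles were studied for von Neumann algebras by Connes and Takesaki [CT], and there the continuity problem (1.1) does not arise. We need no simplicity, exactness, outerness or comparison hypothesis. Stability refers to the algebra $A$ alone, and the algebra of invariant multipliers may be finite.

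The ICC condition enters only through a mixing property, which we call *dispersiveness*. Actions of $\mathbf Z^d$ of finite Rokhlin dimension have this property too, and so we obtain an affirmative answer to Exel's questions for the corresponding integrable actions (Corollary 7.3). In particular, the answer is affirmative throughout the separable Morita class of any free $\mathbf Z^d$-action on a finite-dimensional compact metrizable space (Corollary 7.4).

The proof compares the crossed product $C$ of the unital system with the larger algebra $D$ of all Laurent operators. The inner products furnished by integrability lie in $D$, whereas (1.1) requires them to lie in $C$. They can be approximated from $C$ in the strong topology, but not in norm. Our main tool, Theorem 5.2, says that a positive Laurent operator which is strongly small is close *in norm* to one that factors through a prescribed, arbitrarily small, piece of the regular representation. We set aside a sequence of such pieces and use them to absorb the errors of successive strong approximations. The construction of isometries by small corrections, each almost independent of the earlier ones, is in the spirit of Popa's incremental patching in II$_1$ factors [P]. Here all estimates have to hold in the norm of the coefficient algebra, where no trace is available.

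We treat discrete groups only. We obtain condition (1.1), which is what the construction of the fixed point algebra needs, and not the stronger $L_1$ condition of [R1]. Section 8 shows that the hypothesis involving a unital algebra cannot be dropped, even for free groups.

## 2. Preliminaries

Throughout, $G$ is a countably infinite discrete group with unit $e$.

Let $\alpha$ be an action of $G$ on a C\*-algebra $A$, represented faithfully and non-degenerately on a Hilbert space $\mathcal H$. Let $\mathcal N_\alpha$ be the set of $a\in A$ for which the finite partial sums of $\sum_g\alpha_g(a^*a)$ converge strictly. It is an invariant left ideal [E: 2.4, 2.6], and $\alpha$ is called *integrable* if it is dense. For $a\in\mathcal N_\alpha$ the formula
$$(\zeta(a)v)(g)=\alpha_g^{-1}(a)v$$
defines a bounded operator $\zeta(a):\mathcal H\to\ell_2(G,\mathcal H)$ [E: 2.8]. We regard $A\rtimes_{\alpha,r}G$ as acting on $\ell_2(G,\mathcal H)$. By [E: 5.6], the matrix of $\zeta(a)\zeta(b)^*$ is that of the formal crossed product element with Fourier coefficients $a\alpha_g(b^*)$.

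**2.1. Definition.** Following [BE], we say that $\alpha$ is *Exel–Meyer proper* if (1.1) holds for some dense subspace $\mathcal N\subseteq\mathcal N_\alpha$. We add that it is *saturated* if $\mathcal N$ can be chosen so that the operators in (1.1) generate $A\rtimes_{\alpha,r}G$ as a closed ideal.

Given such an $\mathcal N$, let $\mathcal X$ be the closed span of $(A\rtimes_{\alpha,r}G)\zeta(\mathcal N)$. By [E: 2.8, 4.1], the algebra $\overline{\mathcal X^*\mathcal X}$ consists of invariant multipliers of $A$. It is the *generalized fixed point algebra*, and $\mathcal X$ is an imprimitivity bimodule between it and the ideal just mentioned.

Until the end of Section 6 we fix an action $\beta$ of $G$ on a unital C\*-algebra $B$, and work in the setting of [M]. A *module* will mean a countably generated right Hilbert $B$-module with a compatible action of $G$. Thus $\langle g\xi,g\eta\rangle=\beta_g(\langle\xi,\eta\rangle)$ and $g(\xi b)=(g\xi)\beta_g(b)$. We write $\mathcal L_G(\mathcal F,\mathcal E)$ for the space of equivariant adjointable operators.

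Let $H=\ell_2(G)\otimes B$, with orthonormal basis $(\delta_h)_{h\in G}$ and action $g(\delta_hb)=\delta_{gh}\beta_g(b)$. A vector $\xi\in\mathcal E$ is *square-integrable* if $\xi=X\delta_e$ for some $X\in\mathcal L_G(H,\mathcal E)$. Equivalently, $\sum_g\langle\eta,g\xi\rangle\langle g\xi,\eta\rangle$ converges in norm for every $\eta\in\mathcal E$ [M: Section 4]. The module is *square-integrable* if these vectors are dense.

Put $D=\mathcal L_G(H,H)$. The *symbol* of $x\in D$ is the function $x(g)=\langle\delta_e,x\delta_g\rangle$. We have
$$\langle\delta_h,x\delta_k\rangle=\beta_h\big(x(h^{-1}k)\big),$$
and $\|x(g)\|\to0$ as $g\to\infty$. The formulas
$$b\,\delta_h=\delta_h\beta_h(b),\qquad U_g\delta_h=\delta_{hg^{-1}}$$
define a copy of $B$ and a unitary representation of $G$ in $D$. Together they generate the reduced crossed product $C=B\rtimes_{\beta,r}G$. The map $\Phi(x)=x(e)$ is a conditional expectation of $D$ onto $B$. For $x\in D$ and $b,b'\in B$,

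$$(bU_gxU_h^*b')(s)=b\,\beta_g\big(x(g^{-1}sh)\big)\,\beta_s(b'). \tag{2.2}$$

The von Neumann algebra $W^*(G)$ generated by the $U_g$ on $\ell_2(G)$ is also contained in $D$. On it $\Phi$ is the canonical trace $\tau$. Since $G$ is infinite, $W^*(G)$ is diffuse, so its projections can be subdivided in any prescribed proportions.

A bounded net of operators $x_i$ converges *strongly* to $x$ if $\|x_i\xi-x\xi\|\to0$ for all $\xi$. It converges *weakly* if $\|\langle\eta,(x_i-x)\xi\rangle\|\to0$ for all $\xi,\eta$. On bounded subsets of $D$, weak convergence is pointwise norm convergence of symbols. Continuous functional calculus is strongly continuous on bounded sets of self-adjoint operators.

Let $\delta^j\in H^n$ be the vector $\delta_e$ of the $j$-th summand. For positive $x\in M_n(D)$ set
$$\|x\|_1=\max_j\|\langle\delta^j,x\delta^j\rangle\|=\max_j\|\Phi(x_{jj})\|.$$
By equivariance, a bounded net of positive elements converges strongly to zero if and only if $\|x_i\|_1\to0$.

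We need the following form of Kaplansky's density theorem.

**2.3. Lemma.** *Every positive contraction $x\in M_n(D)$ is the strong limit of a sequence of positive contractions in $M_n(C)$.*

*Proof.* Truncate the symbols of the entries of $x$ to an increasing sequence of finite symmetric sets exhausting $G$. This gives self-adjoint $y_l\in M_n(C)$ with $y_l\xi\to x\xi$ for every finitely supported $\xi$. The identity
$$(y_l\pm i)^{-1}-(x\pm i)^{-1}=(y_l\pm i)^{-1}(x-y_l)(x\pm i)^{-1}$$
shows that the resolvents converge on a dense subspace, hence strongly. Therefore $f(y_l)\to f(x)$ strongly for all $f\in C_0(\mathbf R)$. Take $f$ with values in $[0,1]$ and $f(t)=t$ on $[0,1]$. ∎

## 3. Dispersive systems

**3.1. Definition.** The system $(B,G,\beta)$ is *dispersive* if there are $\kappa\in(0,1]$ and a net of contractions $w_i\in C$ such that, in the weak sense,

(i) $w_i\to0$,

(ii) $w_i^*w_i\to\kappa1$,

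(iii) $w_i^*xw_i\to0$ and $w_ixw_i^*\to0$ for every $x\in D$ with $\Phi(x)=0$.

**3.2. Proposition.** *If $G$ is an ICC group, then every action of $G$ on a unital C\*-algebra is dispersive.*

*Proof.* Let $F\subseteq G\setminus\{e\}$ be finite and nonempty. The elements $g$ such that $g\in F$ or $gFg^{-1}\cap F\ne\emptyset$ lie in finitely many cosets of subgroups of infinite index. By Neumann's lemma [N] these cosets do not cover $G$. Choose $g$ outside them and put $w_F=U_g$.

As $F$ increases, (i) holds, and (ii) holds with $\kappa=1$. For $s\in F$, neither $gsg^{-1}$ nor $g^{-1}sg$ lies in $F\cup\{e\}$. Since symbols vanish at infinity, (iii) follows from (2.2). ∎

We recall the notion of Rokhlin dimension from [HWZ] and [S: Section 1]. An action $\beta$ of $\mathbf Z^d$ has *finite Rokhlin dimension* if there is an integer $L$ with the following property. For every $p\ge1$, every finite subset of $B$ and every tolerance, there are positive contractions $f_{l,v}\in B$, indexed by $0\le l\le L$ and $v\in(\mathbf Z/p)^d$, which satisfy
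$$\sum_{l,v}f_{l,v}=1,\qquad f_{l,v}f_{l,v'}=0\ \ (v\ne v'),\qquad \beta_g(f_{l,v})=f_{l,v+g}\ \ (g\in\{0,\dots,p-1\}^d)$$
and commute with the finite subset, all within the tolerance.

**3.3. Proposition.** *An action of $\mathbf Z^d$ of finite Rokhlin dimension on a unital C\*-algebra is dispersive.*

*Proof.* Fix $\varepsilon>0$, a finite set $F\subseteq\mathbf Z^d$ containing $0$, and a finite set $\Omega\subseteq\ker\Phi$. Choose $p\geq2$ with $F\cap p\mathbf Z^d=\{0\}$, and let $j$ range over the pairs $(l,v)$. Choose $g_j\in p\mathbf Z^d\setminus F$ so far apart that $g_j-g_{j'}\notin F$ for $j\ne j'$, and
$$\sum_{j\ne j'}\|x(s+g_j-g_{j'})\|<\varepsilon,\qquad s\in F,\ x\in\Omega .$$
The Rokhlin elements are chosen last. We write $\approx$ for an equality whose error can be made arbitrarily small by that choice. Put $h_j=f_j^{1/2}$ and $w=\sum_jU_{g_j}h_j$.

The symbol of $w$ vanishes on $F$. We have $\beta_g(h_j)\approx h_j$ for each fixed $g\in p\mathbf Z^d$. So the part $w_l$ of $w$ with first index $l$ satisfies $w_l^*w_l\approx\sum_vf_{l,v}$, and we may assume that $\|w\|\le L+2$. By (2.2),
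$$(w^*xw)(s)=\sum_{j,j'}h_j\,\beta_{-g_j}\big(x(s+g_j-g_{j'})\big)\,\beta_s(h_{j'}),$$
$$(wxw^*)(s)=\sum_{j,j'}\beta_{g_j}\Big(h_j\,x(s-g_j+g_{j'})\,\beta_{s-g_j+g_{j'}}(h_{j'})\Big).$$

Let $s\in F$ and $x\in\Omega$. In each sum the terms with $j\ne j'$ contribute less than $\varepsilon$. The terms with $j=j'$ vanish if $s=0$. If $s\neq0$ they are $\approx0$, because $h_j$ almost commutes with the finitely many coefficients involved and $h_j\beta_s(h_j)\approx0$.

Taking $x=1$ in the first formula, we see that the symbol of $w^*w$ vanishes on $F\setminus\{0\}$ and equals $\sum_jf_j\approx1$ at $0$. The elements $w/(L+2)$, indexed by $(\varepsilon,F,\Omega)$, therefore satisfy 3.1 with $\kappa=(L+2)^{-2}$. ∎

*From now until the end of Section 6 we assume that $(B,G,\beta)$ is dispersive, with constant $\kappa$.* In inequalities between elements of $B$, the symbol $o(1)$ denotes a real multiple of the unit tending to zero along the net in question. It may depend on the vectors involved.

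**3.4. Lemma.** *Let $x\in D$ and $y\in M_n(D)$ be positive, with $\Phi(x)\ge\gamma\ge0$ and $\|y\|_1\le\varepsilon$. Then there is a weakly null net of contractions $W\in M_{1,n}(C)$ such that, for all $\xi\in H^n$ and $\eta\in H$,*
$$\langle\xi,W^*xW\xi\rangle\ge\frac{\kappa\gamma}{n}\langle\xi,\xi\rangle-o(1),\qquad \langle\eta,WyW^*\eta\rangle\le\varepsilon\langle\eta,\eta\rangle+o(1).$$

*Proof.* For $n=1$ use the net $w_i$ and the inequalities
$$w_i^*xw_i\ge\gamma w_i^*w_i+w_i^*(x-\Phi(x))w_i,\qquad w_iyw_i^*\le\varepsilon+w_i(y-\Phi(y))w_i^*.$$
In general take $W=n^{-1/2}(w_{i_1},\dots,w_{i_n})$, which is a contraction. Given finitely many vectors and a tolerance, choose $i_1,\dots,i_n$ successively. The diagonal terms are controlled by the case $n=1$. The off-diagonal terms are
$$\langle w_{i_j}\xi_j,\,xw_{i_k}\xi_k\rangle\quad\text{and}\quad\langle w_{i_j}^*\eta,\,y_{jk}w_{i_k}^*\eta\rangle,\qquad j\ne k.$$
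By 3.1.(i), these are as small as we please once the later of the two indices is large enough. The same condition makes the resulting net weakly null. ∎

## 4. Improving a contraction

The following lemma moves a contraction closer to being an isometry, and controls how much room it uses in the target.

**4.1. Lemma.** *Let $T\in\mathcal L_G(\mathcal F,\mathcal E)$, $V\in\mathcal L_G(H,\mathcal E)$ and $Q\in\mathcal L_G(\mathcal F,H^n)$ be contractions. Put $\Delta=1-T^*T$ and $\Gamma=1-TT^*$, and suppose that*
$$\Phi(V^*\Gamma V)\ge\gamma\geq0,\qquad\|Q\Delta Q^*\|_1\le\varepsilon .$$
*Then there is a net of contractions $T'\in\mathcal L_G(\mathcal F,\mathcal E)$, with corresponding operators $\Delta'$ and $\Gamma'$, such that for all $\xi\in\mathcal F$ and $\eta\in\mathcal E$:*

(i) $\langle\xi,\Delta'\xi\rangle\le\langle\xi,\Delta\xi\rangle-\dfrac{\kappa\gamma}{9n}\langle Q\Delta^{1/2}\xi,Q\Delta^{1/2}\xi\rangle+o(1)$,

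(ii) $\langle\eta,\Gamma'\eta\rangle\ge(1-\varepsilon/9)\langle\eta,\Gamma\eta\rangle-o(1)$,

(iii) $\|(T'-T)\xi\|^2\le\|\langle\xi,\Delta\xi\rangle\|$ *and* $\|(T'-T)^*\eta\|^2\le\varepsilon\|\eta\|^2+o(1)$.

*Proof.* Take $W$ as in 3.4 for $x=V^*\Gamma V$ and $y=Q\Delta Q^*$. Set
$$K=VWQ,\qquad T'=T+\tfrac13\,\Gamma^{1/2}K\Delta^{1/2}.$$
The familiar identity $T\Delta^{1/2}=\Gamma^{1/2}T$ gives
$$\Delta'=\Delta^{1/2}\Big(1-\tfrac13(T^*K+K^*T)-\tfrac19K^*\Gamma K\Big)\Delta^{1/2},$$
$$\Gamma'=\Gamma^{1/2}\Big(1-\tfrac13(KT^*+TK^*)-\tfrac19K\Delta K^*\Big)\Gamma^{1/2}.$$
Since $\|K\|\le1$ and $\frac23+\frac19<1$, we have $\Delta'\ge0$. So $T'$ is a contraction.

The terms linear in $K$ tend weakly to zero. Applying 3.4 to the vector $Q\Delta^{1/2}\xi$ gives (i). Applying it to $V^*\Gamma^{1/2}\eta$ gives
$$\langle\Gamma^{1/2}\eta,\,K\Delta K^*\Gamma^{1/2}\eta\rangle\le\varepsilon\langle\eta,\Gamma\eta\rangle+o(1).$$
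This yields (ii) and the second half of (iii). The first half is clear from the definition of $T'$. ∎

A vector $\xi$ with $\langle\xi,\xi\rangle=1$ will be called a *unit vector*.

**4.2. Proposition.** *Let $\mathcal E$ be a square-integrable module containing a unit vector. Then there is a nonzero projection $q\in W^*(G)$ such that $qH$ is equivariantly isomorphic to an orthogonal direct summand of $\mathcal E$.*

*Proof.* Approximate the unit vector by a square-integrable vector and rescale. This gives a contraction $V\in\mathcal L_G(H,\mathcal E)$ and $\gamma>0$ with $\Phi(V^*V)\ge2\gamma$. Put $\theta=\kappa\gamma/10$ and take $q\neq0$ with $\tau(q)\le\theta$.

Let $\mathcal F=qH$, let $Q:\mathcal F\to H$ be the inclusion, and let $\xi=q\delta_e$. Then $\|Q\Delta Q^*\|_1=\|\langle\xi,\Delta\xi\rangle\|$ for every positive equivariant $\Delta$ on $\mathcal F$. Define
$$\varepsilon_j=\theta(1-\theta)^j,\qquad\gamma_j=2\gamma\prod_{i<j}(1-\varepsilon_i/8),\qquad j\geq0.$$
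Since $\sum_j\varepsilon_j=1$, we have $\gamma_j\ge\gamma$ for all $j$. Let $(\eta_i)$ be a sequence in the unit ball of $\mathcal E$ which generates $\mathcal E$.

Starting from $T_0=0$, we construct contractions $T_j\in\mathcal L_G(\mathcal F,\mathcal E)$ with
$$\|\langle\xi,\Delta_j\xi\rangle\|\le\varepsilon_j,\qquad\Phi(V^*\Gamma_jV)\ge\gamma_j,$$
$$\|(T_{j+1}-T_j)\xi\|^2\le\varepsilon_j,\qquad\|(T_{j+1}-T_j)^*\eta_i\|^2\le2\varepsilon_j\quad(i\le j).$$
For the inductive step apply 4.1 to $T_j$, using the vector $V\delta_e$ in (ii). The errors $o(1)$ are absorbed because $\theta<\kappa\gamma/9$ and $\varepsilon_j/9<\varepsilon_j/8$.

The translates of $\xi$ generate $\mathcal F$, and $\sum_j\varepsilon_j^{1/2}<\infty$. Hence $T_j$ and $T_j^*$ both converge strongly, and the limit $T$ belongs to $\mathcal L_G(\mathcal F,\mathcal E)$. The positive equivariant operator $1-T^*T$ annihilates $\xi$, so it vanishes. Thus $T$ is an adjointable isometry, and its range is a direct summand. ∎

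## 5. A theorem of Lusin type

We now treat positive operators in place of projections. We first obtain an approximate factorization, whose error is exponentially small.

**5.1. Lemma.** *Let $q\in W^*(G)$ be a projection with $\tau(q)=\gamma>0$, and let $0<\varepsilon\le1$. Let $y\in M_n(D)$ be a positive contraction such that $\|y^{1/m}\|_1\le\varepsilon$ for all $m\ge1$. Then there is $Y\in\mathcal L_G(H^n,qH)$ with*
$$Y^*Y\le y,\qquad\|y-Y^*Y\|_1\le\exp\Big(-\frac{\kappa\gamma}{20n\varepsilon}\Big).$$

*Proof.* Let $\mathcal F=\overline{yH^n}$ and $\mathcal E=qH$. Let $V$ be $q$, viewed as a map from $H$ to $\mathcal E$. The restriction of $y^{1/m}$ to $\mathcal F$ is a contraction $Q_m\in\mathcal L_G(\mathcal F,H^n)$, whose adjoint is $y^{1/m}$ viewed as a map into $\mathcal F$. We have $Q_m\xi\to\xi$ for $\xi\in\mathcal F$. Moreover, for every positive equivariant contraction $\Delta$ on $\mathcal F$,
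$$\|Q_m\Delta Q_m^*\|_1\le\|y^{2/m}\|_1\le\varepsilon .$$

Put $\xi_i=y^{1/2}\delta^i$, $\theta=\kappa\gamma/(20n)$ and $N=\lceil1/\varepsilon\rceil$. Starting from $T_0=0$, we construct contractions $T_1,\dots,T_N\in\mathcal L_G(\mathcal F,\mathcal E)$ with
$$\|\langle\xi_i,\Delta_j\xi_i\rangle\|\le(1-\theta)^j\quad(1\le i\le n),\qquad\Phi(V^*\Gamma_jV)\ge\gamma(1-\varepsilon/8)^j.$$
The last bound is at least $\gamma/2$, since $N\varepsilon\le2$. To pass from $T_j$ to $T_{j+1}$, choose $m$ so large that $Q_m\Delta_j^{1/2}\xi_i$ is close to $\Delta_j^{1/2}\xi_i$ for each $i$, and apply 4.1 with $Q=Q_m$. Both approximation errors are absorbed, because $\theta<\kappa\gamma/(18n)$ and $\varepsilon/9<\varepsilon/8$.

Finally let $Y=T_NQ_2^*$. Then $y-Y^*Y=Q_2\Delta_NQ_2^*\ge0$, and
$$\|y-Y^*Y\|_1\le(1-\theta)^N\le e^{-\theta/\varepsilon}.\qquad∎$$

The error decays fast enough for the procedure to be repeated infinitely often, with smaller and smaller targets.

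**5.2. Theorem.** *Let $q\in W^*(G)$ be a nonzero projection, let $n\ge1$ and let $\sigma>0$. There is $\varepsilon>0$ with the following property. For every positive contraction $x\in M_n(D)$ with $\|x\|_1\le\varepsilon$, there is $Y\in\mathcal L_G(H^n,qH)$ such that*
$$x-\sigma\le Y^*Y\le x.$$

*Proof.* Let $\gamma=\tau(q)$. Write $q=\sum_{j\ge0}q_j$, with orthogonal projections of traces $2^{-j-1}\gamma$. Put $\sigma_j=2^{-j-1}\sigma$ and $\rho=\kappa\gamma\sigma/(80n)$. Choose $\varepsilon\le\min(1,\sigma/2)$ so small that $\rho/\varepsilon\ge\log(8/\varepsilon)$. Since $2^j\ge j+1$, we then have
$$\exp(-2^j\rho/\varepsilon)\le8^{-j-1}\varepsilon,\qquad j\ge0.$$

Starting from $x_0=x$, we construct positive contractions $x_j$ with $\|x_j\|_1\le8^{-j}\varepsilon$. Given $x_j$, let $y_j=(x_j-\sigma_j)_+$. For all $m$ we have $y_j^{1/m}\le x_j/\sigma_j$, and hence
$$\|y_j^{1/m}\|_1\le2\cdot4^{-j}\varepsilon/\sigma\le1.$$
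By 5.1 there is $Y_j\in\mathcal L_G(H^n,q_jH)$ such that $x_{j+1}:=y_j-Y_j^*Y_j$ is positive and
$$\|x_{j+1}\|_1\le\exp(-2^j\rho/\varepsilon)\le8^{-j-1}\varepsilon .$$

By construction,
$$x_j-\sigma_j\le Y_j^*Y_j+x_{j+1}\le x_j.$$
Summing these inequalities gives, for $J<J'$,
$$\sum_{J\le j<J'}Y_j^*Y_j\le x_J,\qquad x-\sigma\le\sum_{j<J}Y_j^*Y_j+x_J.$$
The $Y_j$ have orthogonal ranges, and $x_J\to0$ strongly. So $\sum_jY_j$ converges strongly, with partial sums of norm at most one. The series of adjoints also converges strongly, because $Y_j^*=Y_j^*q_j$ and $\sum_jq_j$ converges strongly on $H$. Thus $Y=\sum_jY_j$ is adjointable and equivariant. The required inequalities follow on passing to the limit. ∎

## 6. Charts

We shall exhaust a module by pieces on which the inner products take values in $C$.

**6.1. Definition.** A *chart* in a module $\mathcal E$ is a pair $(T,u)$, where $T\in\mathcal L_G(H^n,\mathcal E)$ and $u\in M_n(C)$ for some $n$, such that
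$$T^*T\in M_n(C),\qquad T^*Tu=u.$$
We write $[T,u]=Tu\,M_{n,1}(C)\subseteq\mathcal L_G(H,\mathcal E)$.

The space $[T,u]$ is a right $C$-module, and $X^*X'\in C$ for all $X,X'\in[T,u]$. Moreover $[T,u]\delta_e$ is dense in $TuH^n$, because $C\delta_e$ is dense in $H$.

To produce a chart it is enough to have an inner product which is *comparable* to an element of $M_n(C)$.

**6.2. Lemma.** *Let $Z\in\mathcal L_G(H^n,\mathcal E)$, let $a\in M_n(C)$ be positive, and suppose that $\sigma a^2\le Z^*Z\le2a^2$ for some $\sigma>0$. For $0<s<1$ put $u_s=(a-s)_+/(1-s)$. Then there are charts $(T_s,u_s)$ in $\mathcal E$ such that*

(i) *the distance from any vector in $ZH^n$ to $T_su_sH^n$ tends to zero as $s\to0$,*

(ii) *$T_su_su=Zu$ whenever $u\in M_{n,m}(C)$ satisfies $au=Z^*Zu=u$.*

*Proof.* Let $z=Z^*Z$. The two inequalities imply that $\overline{aH^n}=\overline{zH^n}$. The rule $z^{1/2}\xi\mapsto Z\xi$ extends to a map $\Theta$ of this module onto $\overline{ZH^n}$ which preserves inner products.

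Since $a^2\le z/\sigma$, the operators $z^{1/2}(z+1/l)^{-1/2}a$ converge in norm to $a$ as $l\to\infty$. Hence
$$Z':=\Theta a=\lim_{l\to\infty}Z(z+1/l)^{-1/2}a$$
is a norm limit of elements of $\mathcal L_G(H^n,\mathcal E)$. It satisfies $Z'^*Z'=a^2$ and has the same closed range as $Z$. Also $Z'u=Zu$ for $u$ as in (ii).

Put $T_s=Z'\max(a,s)^{-1}$. Then $T_s^*T_s=a^2\max(a,s)^{-2}$, so $(T_s,u_s)$ is a chart, and (ii) holds. The range of $T_su_s$ contains that of $Z'\min\big(1,(a-s)_+/s\big)$. The latter operator converges in norm to $Z'$ as $s\to0$, which gives (i). ∎

The next result is the main step. A chart can be enlarged so as to approach any given square-integrable vector, at the cost of an arbitrarily small additional summand.

**6.3. Proposition.** *Let $(T,u)$ be a chart in $\mathcal E$, with $u\in M_n(C)$. Let $\xi_0\in\mathcal E$ be square-integrable, let $\varepsilon>0$, and let $q\in W^*(G)$ be a nonzero projection. Then there is a chart $(T',u')$ in $\mathcal E\oplus qH$, with $u'\in M_{n+1}(C)$, such that*
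$$[T,u]\subseteq[T',u'],\qquad\operatorname{dist}(\xi_0,\,T'u'H^{n+1})<\varepsilon .$$

*Proof.* After rescaling we may write $\xi_0=X\delta_e$, where $X\in\mathcal L_G(H,\mathcal E)$ is a contraction. Let $t=T^*T$ and $T_1=T\max(t,\frac12)^{-1/2}$. Then $T_1$ is a contraction, $T_1u=Tu$, and
$$\Delta:=1-T_1^*T_1=(1-2t)_+ .$$
Choose a continuous $\psi:[0,\infty)\to[0,1]$ with $\psi=1$ on $[0,\frac12]$ and $\psi(1)=0$. The element $\psi(t)\in M_n(C)$ satisfies $\psi(t)\Delta=\Delta$ and $\psi(t)u=0$.

Let $\Gamma=1-T_1T_1^*$ and consider the row
$$S=(T_1,\ \Gamma X)\in\mathcal L_G(H^{n+1},\mathcal E).$$
It is a contraction, since $SS^*\le1-\Gamma+\Gamma^2\le1$. The vector $\xi=(T_1^*\xi_0,\delta_e)$ has norm at most $2$, and $S\xi=\xi_0$. Set
$$h=S^*S,\qquad v=\psi(t)\oplus1\in M_{n+1}(C),\qquad\tilde u=\binom u0\in M_{n+1,n}(C).$$
The first block row of $1-h$ is $(\Delta,\,-\Delta T_1^*X)$. Therefore $v(1-h)v=1-h$. Since $v\tilde u=0$, it follows that $h\tilde u=\tilde u$. Also $S\tilde u=Tu$.

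By 2.3 there are positive contractions $c_l\in M_{n+1}(C)$ converging strongly to $1-h$. Put
$$a_l=1-vc_lv,\qquad x_l=(a_l-h)_+ .$$
These are positive contractions. We have $a_l\in M_{n+1}(C)$, $a_l\tilde u=\tilde u$ and $x_l\tilde u=0$. Moreover $a_l\to h$ and $x_l\to0$ strongly.

Fix $\sigma\in(0,\frac13)$ with $2\sqrt{3\sigma}<\varepsilon$. For large $l$, Theorem 5.2 provides $Y_l\in\mathcal L_G(H^{n+1},qH)$ with
$$x_l-\sigma\le Y_l^*Y_l\le x_l .$$
In particular $Y_l\tilde u=0$, and $Y_l\to0$ strongly. Let $f:[0,1]\to[0,1]$ be continuous, equal to $0$ on $[0,2\sigma]$ and to $1$ on $[3\sigma,1]$. Define
$$b_l=f(a_l),\qquad Z_l=(S+Y_l)b_l\in\mathcal L_G(H^{n+1},\mathcal E\oplus qH).$$
The ranges of $S$ and $Y_l$ are orthogonal, and $h+x_l\ge a_l$. Hence
$$2b_l^2\ \ge\ Z_l^*Z_l=b_l(h+Y_l^*Y_l)b_l\ \ge\ b_l(a_l-\sigma)b_l\ \ge\ \sigma b_l^2 .$$
Furthermore $b_l\tilde u=Z_l^*Z_l\tilde u=\tilde u$ and $Z_l\tilde u=Tu$.

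Finally $Z_l\xi\to Sf(h)\xi$, and
$$\|\xi_0-Sf(h)\xi\|\le\|h^{1/2}(1-f(h))\|\,\|\xi\|\le2\sqrt{3\sigma}<\varepsilon .$$
Fix $l$ with $\|\xi_0-Z_l\xi\|<\varepsilon$ and apply 6.2 to $Z_l$ and $b_l$. For small $s$, the chart $(T',u')=(T_s,u_s)$ satisfies the distance estimate. It also satisfies $Tu=T'u'\tilde u$, which gives the inclusion. ∎

Saturation will be secured by the choice of the first chart.

**6.4. Proposition.** *For every nonzero projection $q\in W^*(G)$ there is a chart $(T,u)$ in $qH$ such that $u$ is positive and full in $M_2(C)$.*

*Proof.* Take $\varepsilon$ from 5.2 for $n=2$ and $\sigma=\frac14$. The subalgebra $C_r^*(G)\subseteq C$ is infinite-dimensional, so it contains arbitrarily large orthogonal families of positive elements of norm one. One such element $y$ has $\tau(y)\le\varepsilon$. Let $J$ be the closed ideal of $C$ generated by $z=(y-\frac12)_+$.

By 3.1.(ii) and (iii), the bounded net $z_i=w_i^*zw_i/(\kappa\tau(z))$ in $J_+$ converges weakly to $1$. We can therefore choose, successively, arbitrarily many indices for which the vectors $(z_i-1)\delta_e$ are almost orthogonal. Averaging over them gives $z'\in J_+$ with $\|(z'-1)\delta_e\|\le\varepsilon$. The positive contraction $y'=(1-z')_+$ is congruent to $1$ modulo $J$, and
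$$\|\Phi(y')\|\le\|y'\delta_e\|\le\|(z'-1)\delta_e\|\le\varepsilon .$$

Let $x=y\oplus y'$ and $a=(x-\frac12)_+$. Then $a$ is full in $M_2(C)$: its first entry generates $J$, and its second entry is invertible modulo $J$. By 5.2 there is $Y\in\mathcal L_G(H^2,qH)$ with $x-\frac14\le Y^*Y\le x$. The operator $Z=Ya$ satisfies $\frac14a^2\le Z^*Z\le a^2$, so 6.2 applies. Full elements form an open subset of a unital C\*-algebra, and hence $u_s$ is full for small $s$. ∎

**6.5. Theorem.** *Let $(B,G,\beta)$ be dispersive, and let $\mathcal E$ be a square-integrable module containing a unit vector. Then there is a right $C$-submodule $\mathcal R\subseteq\mathcal L_G(H,\mathcal E)$ such that*

(i) *$\mathcal R^*\mathcal R$ is contained in $C$ and spans a dense subspace of it,*

(ii) *$\mathcal R\delta_e$ is dense in $\mathcal E$.*

*Consequently $\overline{\mathcal R}$ is a full Hilbert $C$-module, and $\mathcal E\cong\overline{\mathcal R}\otimes_CH$ equivariantly.*

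*Proof.* By 4.2 we may write $\mathcal E=\mathcal E'\oplus qH$ with $q\ne0$. Decompose $q=\sum_{k\ge0}q_k$ into nonzero orthogonal projections. Let $P_k$ be the projection of $\mathcal E$ onto
$$\mathcal E_k=\mathcal E'\oplus q_0H\oplus\dots\oplus q_kH .$$
Then $P_k\to1$ strongly. Choose a sequence $(\xi_k)_{k\ge0}$ of square-integrable vectors which generates $\mathcal E$, and in which every term occurs infinitely often.

Let $(T_0,u_0)$ be the chart in $q_0H\subseteq\mathcal E_0$ given by 6.4. Suppose that a chart $(T_k,u_k)$ in $\mathcal E_k$ has been constructed. By 6.3 there is a chart $(T_{k+1},u_{k+1})$ in $\mathcal E_{k+1}$ such that $[T_k,u_k]\subseteq[T_{k+1},u_{k+1}]$, and such that $P_k\xi_k$ is within $1/(k+1)$ of the range of $T_{k+1}u_{k+1}$.

Put $\mathcal R=\bigcup_k[T_k,u_k]$. The union is increasing, so $\mathcal R^*\mathcal R\subseteq C$. Its span is dense because $u_0$ is full. The closure of $\mathcal R\delta_e$ is the closure of the union of the ranges of the $T_ku_k$. It is therefore a submodule, and it contains every $\xi_k$. This proves (ii). The last isomorphism is given by $X\otimes\eta\mapsto X\eta$. ∎

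## 7. Morita–Rieffel equivalence and spectral theory

Recall that $(A,G,\alpha)$ is *Morita equivalent* to $(B,G,\beta)$ if $A\cong\mathcal K(\mathcal E)$, equivariantly, for a full equivariant Hilbert $B$-module $\mathcal E$. We write $\theta_{\eta,\xi}$ for the operator $\xi'\mapsto\eta\langle\xi,\xi'\rangle$. The passage between $\mathcal E$ and $\mathcal K(\mathcal E)$ in the next proof is due to Meyer [M]. We include it in the form we need.

**7.1. Theorem.** *Let $\alpha$ be an integrable action of $G$ on a separable C\*-algebra $A$. Suppose that it is Morita equivalent to a dispersive action on a unital C\*-algebra.*

(i) *If $A$ is stable, then $\alpha$ is Exel–Meyer proper and saturated.*

(ii) *In any case there is $m\ge1$ such that the induced action on $M_m(A)$ is Exel–Meyer proper and saturated.*

*Proof.* Write $A=\mathcal K(\mathcal E)$. The module $\mathcal E$ is countably generated because $A$ is separable. If $a\in\mathcal N_\alpha$ and $\eta\in\mathcal E$, then $\xi=a^*\eta$ satisfies $\theta_{\xi,\xi}\le\|\eta\|^2a^*a$. So
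$$\sum_g\langle\eta',g\xi\rangle\langle g\xi,\eta'\rangle=\sum_g\langle\eta',\alpha_g(\theta_{\xi,\xi})\eta'\rangle$$
converges in norm for every $\eta'$. It follows that $\mathcal E$ is square-integrable.

Since $\mathcal E$ is full and $B$ is unital, there are $\xi_1,\dots,\xi_m$ with $\sum_i\langle\xi_i,\xi_i\rangle=1$. Thus $\mathcal E^m$ contains a unit vector, and $\mathcal K(\mathcal E^m)=M_m(A)$. If $A$ is stable, then $A^m\cong A$ as Hilbert $A$-modules. Hence $\mathcal E^m\cong\mathcal E$ as Hilbert $B$-modules, and $\mathcal E$ itself contains a unit vector. This isomorphism need not be equivariant.

For both assertions it therefore suffices to treat the case where $\mathcal E$ has a unit vector. Take $\mathcal R$ as in 6.5 and let
$$\mathcal N=\operatorname{span}\{\theta_{\eta,X\delta_e}:\eta\in\mathcal E,\ X\in\mathcal R\}.$$
This subspace is dense in $A$. For $\xi=X\delta_e$, the series $\sum_g\alpha_g(\theta_{\xi,\xi})$ converges strictly to $XX^*$. So $\theta_{\xi,\xi}^{1/2}\in\mathcal N_\alpha$. The element $a=\theta_{\eta,\xi}$ satisfies $a^*a\le\|\eta\|^2\theta_{\xi,\xi}$, and positive integrable elements form a hereditary cone [E: 2.4]. Thus $\mathcal N\subseteq\mathcal N_\alpha$.

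Let $a=\theta_{\eta,X\delta_e}$ and $b=\theta_{\eta',X'\delta_e}$, and put $c=X^*X'\in C$. Then
$$a\,\alpha_g(b^*)=\theta_{\eta\,c(g),\,g\eta'}.$$
The reduced crossed product of the linking algebra $\mathcal K(\mathcal E\oplus B)$ contains $A\rtimes_{\alpha,r}G$ and $C$ as complementary corners. There we may form the product $\eta\,c\,\eta'^*\in A\rtimes_{\alpha,r}G$. Its Fourier coefficients are exactly the elements displayed above. Hence
$$\zeta(a)\zeta(b)^*=\eta\,c\,\eta'^*\in A\rtimes_{\alpha,r}G.$$
By 6.5.(i), the closed span of these operators contains every $\eta U_g\eta'^*$. It is therefore the whole crossed product. ∎

Our main result follows.

**7.2. Corollary.** *For a countably infinite group $G$ the following are equivalent.*

(i) *$G$ is an ICC group.*

(ii) *Every integrable action of $G$ on a separable stable C\*-algebra, which is Morita equivalent to an action on a unital C\*-algebra, is Exel–Meyer proper and saturated.*

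(iii) *Every integrable action of $G$ on $\mathcal K$ implemented by a unitary representation is Exel–Meyer proper and saturated.*

*Proof.* That (i) implies (ii) follows from 3.2 and 7.1. The actions in (iii) are Morita equivalent to the trivial action on $\mathbf C$, so (ii) implies (iii). The remaining implication is Proposition 8.1 below. ∎

For abelian groups we obtain a spectral theorem. It answers Questions 9.4 and 11.16 of [E] affirmatively for the actions concerned.

**7.3. Corollary.** *Let $\alpha$ be an integrable action of $\mathbf Z^d$ on a separable stable C\*-algebra $A$. Suppose that it is Morita equivalent to an action of finite Rokhlin dimension on a unital C\*-algebra. Then $A_+$ contains a dense relatively continuous cone of integrable elements. Moreover, there is a Fell bundle $\mathcal B$ over the torus $\mathbf T^d$ such that $\alpha$ is conjugate to the dual action on $C^*(\mathcal B)$.*

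*Proof.* Take $\mathcal N$ from 3.3 and 7.1. Let $\mathcal P$ be the cone of finite sums of elements $a^*a$ with $a\in\mathcal N$. It is dense in $A_+$. By [E: 8.2], condition (1.1) says precisely that $a^*a$ and $b^*b$ are relatively continuous. This relation is preserved by linear combinations in each variable. So the span of $\mathcal P$ is a dense, self-adjoint, relatively continuous set of integrable elements. By [E: 11.15], the existence of such a set characterizes dual actions. ∎

Over finite-dimensional classical systems the stability hypothesis is superfluous.

**7.4. Corollary.** *Let $G$ act on a compact metrizable space $X$ of finite covering dimension. Assume either that $G$ is an ICC group, or that $G=\mathbf Z^d$ and the action is free. Then every integrable action on a separable C\*-algebra which is Morita equivalent to the action on $C(X)$ is Exel–Meyer proper and saturated. In the second case it is the dual action of a Fell bundle.*

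*Proof.* The action on $C(X)$ is dispersive. In the first case this is 3.2. In the second it follows from 3.3 and Szabó's theorem [S] that free $\mathbf Z^d$-actions on such spaces have finite Rokhlin dimension.

Let $\mathcal E$ and $m$ be as in the proof of 7.1. By 4.2, the module $\mathcal E^m$ contains some $qH$ with $q\ne0$. Since $q\ell_2(G)$ is infinite-dimensional, so is every fiber of $\mathcal E$. A separable continuous field of infinite-dimensional Hilbert spaces over a finite-dimensional compact space is trivial [DD]. Hence $\mathcal K(\mathcal E)$ is stable, and 7.1 and 7.3 apply. ∎

## 8. Examples

We now examine the role of the hypotheses. The idea behind these examples, that of restricting a representation to part of the spectrum, comes from [M: Section 8].

**8.1. Proposition.** *If $G$ is not an ICC group, then some integrable action of $G$ on $\mathcal K$, implemented by a unitary representation, fails to be Exel–Meyer proper and saturated.*

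*Proof.* Let $\lambda$ be the left regular representation and let $F\ne\{e\}$ be a finite conjugacy class. The operator $c=\sum_{g\in F\cup F^{-1}}\lambda_g$ is self-adjoint, central in $C_r^*(G)$, and not a scalar. So there is a real continuous function $f$ such that $f(c)\ne0$ and $K_0=\ker f(c)\ne0$.

Let $\pi$ be the restriction of $\lambda\otimes1$ to $\mathcal H=K_0\otimes\ell_2$, and let $\alpha=\operatorname{Ad}\pi$ on $A=\mathcal K(\mathcal H)$. The projections to $K_0$ of finitely supported functions are square-integrable vectors, so $\alpha$ is integrable.

Define a unitary $\Omega$ on $\ell_2(G,\mathcal H)$ by $(\Omega\xi)(t)=\pi_t\xi(t)$. It carries $A\rtimes_{\alpha,r}G$ onto $A\otimes C_r^*(G)$. For $a\in\mathcal N_\alpha$ we have $(\Omega\zeta(a)v)(t)=a\pi_tv$. Since $c$ is central and its coefficients are invariant under inversion, this gives
$$(1\otimes c)\,\Omega\zeta(a)=\Omega\zeta(a)\,\pi(c).$$
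Therefore
$$(1\otimes f(c))\,\Omega\zeta(a)=\Omega\zeta(a)\,f(\pi(c))=0.$$
So every operator $\zeta(a)\zeta(b)^*$ which belongs to the crossed product lies in a fixed proper ideal, namely the annihilator of the nonzero central multiplier $1\otimes f(c)$. ∎

**8.2. Example.** In the above proof take $G=\mathbf Z$ and $c=\lambda_1+\lambda_{-1}$. Let the zero set of $f$ in $[-2,2]$ be nowhere dense and of positive measure. Then $1\otimes f(c)$ annihilates no nonzero element of $\mathcal K\otimes C(\mathbf T)$. Hence $\zeta(a)\zeta(a)^*$ belongs to the crossed product only if $a=0$. This is essentially Meyer's counterexample. It shows that the Rokhlin hypothesis in 7.3 cannot be omitted.

**8.3. Example.** Let $G$ contain an infinite cyclic subgroup $Z$; for instance, $G$ may be a non-abelian free group. Induce the action of 8.2 from $Z$ to $G$. The result is an integrable action $\alpha$ on the stable algebra $A=\bigoplus_{G/Z}\mathcal K$.

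Let $z\in M(A)$ be the central projection corresponding to the coset $Z$, and suppose that $\zeta(a)\zeta(a)^*\in A\rtimes_{\alpha,r}G$. Compressing by $z$ gives an element of the corner $\mathcal K\rtimes Z$ with Fourier coefficients $za\,\alpha_g(za)^*$. By 8.2 we get $za=0$. So $\alpha$ is not Exel–Meyer proper. Thus Morita equivalence with a unital system cannot be dropped from 7.2.(ii).

Two points are left open by our method.

**8.4. Question.** Can one always take $m=1$ in 7.1.(ii)? Equivalently for our purposes, can the unit vector in 6.5 be replaced by the assumption that $\mathcal E$ is full?

**8.5. Question.** In the situation of 7.2, can $\mathcal N$ be chosen so that the functions $g\mapsto a\alpha_g(b^*)$ are absolutely summable? By [BE], this would make $\alpha$ proper in the original sense of [R1].
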